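\documentclass[a4paper]{revtex4}
\usepackage{amsmath}

\begin{document}

\title{Complete one-loop Higgs pair production from colored vectors and scalars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The one-loop amplitude for $gg\to hh$ is obtained in closed form for any set of massive colored vectors and scalars, with arbitrary masses and with diagonal and off-diagonal Higgs couplings. It covers the bosonic loops of every renormalizable gauge theory. It also covers the vector Higgs portal, where the expression used so far misses the term that dominates at high energy. For portal models we derive a bound on the rate which holds at finite masses and for any number of fields. With one octet scalar and one octet vector above 1~TeV, a scalar portal coupling $|\lambda_s|\le6$ and a Standard Model like $hgg$ amplitude, the cross section below $m_{hh}=1$~TeV is at most 2.4 times the total Standard Model one. If the sign of the $hgg$ amplitude is reversed, the enhancement in the heavy mass limit always exceeds eight.
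\end{abstract}

\maketitle

\section{Introduction}
Since the Higgs boson was found~\cite{discovery}, its pair production has become one of the main targets of the LHC. In the Standard Model (SM) the process is driven by top quark triangle and box diagrams which largely cancel~\cite{SM}, so the rate is small and sensitive to new colored particles in the loop. The combined ATLAS and CMS limit is now 2.5 times the SM prediction~\cite{limit}. To turn such a limit into a statement about a model one needs its one-loop amplitude. This is available for general colored fermions~\cite{fermions} and scalars~\cite{squarks}. To our knowledge it is not available for colored vectors, although they appear whenever color is embedded in a larger gauge group. Enkhbat~\cite{Enkhbat} studied one octet vector and one octet scalar with portal couplings to the Higgs doublet, using a rescaled $W$ loop for the vector. His scans showed enhancements of an order of magnitude that were compatible with the single Higgs data of the time.

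In this paper we calculate the amplitude for a general sector of colored vectors and scalars, including the boxes with two different vectors and those with a vector and a scalar. Together with the fermion loops this completes $gg\to hh$ at one loop for renormalizable theories. We then return to the portal model, correct its vector amplitude and constrain the enhancement by inequalities which hold for every value of the vector coupling. The derivations are given in the appendices.

\section{The effect of colored vectors and scalars on the amplitude and the rate}
Colored scalars in Higgs pair production have been studied in detail~\cite{scalars}, and their effect is known to be restricted by the single Higgs rate. For a colored vector the amplitude $gg\to h$ was calculated in Ref.~\cite{Kumar}. The closest results with two Higgs bosons concern photon fusion. These are the SM $W$ loop~\cite{Jikia} and the $W$ and $W$--$H^\pm$ loops of extended Higgs sectors~\cite{photon}. They involve a single vector mass, and couplings that obey the relations of the electroweak theory. We drop both restrictions.

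Different color representations do not mix, so we treat one at a time and add the results. Let $V_i$ and $S_a$ be vector and scalar multiplets with masses $m_i$ and $m_a$. In the metric $(-+++)$ the relevant interactions are
\begin{align}
-{\cal L}={}&\tfrac14(\nabla_\mu V_{i\nu}-\nabla_\nu V_{i\mu})^2+\tfrac i2V_i^\mu G_{\mu\nu}V_i^\nu+\tfrac12(\nabla_\mu S_a)^2
+\tfrac12(M_V^2)_{ij}V_i\cdot V_j+\tfrac12(M_S^2)_{ab}S_aS_b\nonumber\\
&+k_{ai}V_i^\mu\,(h\nabla_\mu S_a-S_a\partial_\mu h),\label{lag}\\
(M_V^2)_{ij}={}&m_i^2\delta_{ij}+g_{ij}h+\tfrac12\hat g_{ij}h^2,\qquad
(M_S^2)_{ab}=m_a^2\delta_{ab}+y_{ab}h+\tfrac12\hat y_{ab}h^2,\nonumber
\end{align}
where $\nabla_\mu$ is the color covariant derivative and $[\nabla_\mu,\nabla_\nu]=-iG_{\mu\nu}$. We have written real fields. For complex multiplets $k$ is complex and the mass matrices are Hermitian. The Dynkin index $T$ counts real components, so it is 3 for a real octet, 6 for a complex octet and 1 for a triplet.

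In the unitary gauge of any renormalizable gauge theory, Eq.~(\ref{lag}) contains all the terms that couple two heavy colored bosons to gluons and $h$. The first two come from the Yang--Mills action and the others from the scalar kinetic term and potential. No tree vertex couples $h$ to a gluon and a single heavy field, because $h$ and the vacuum are color singlets. We do not require the couplings to obey gauge relations, so the portal of Ref.~\cite{Enkhbat} is included as well.

For gluon polarizations transverse to the beam we write the amplitude as
\begin{align}
{\cal M}=\frac{\alpha_s s}{6\pi v^2}\,\delta^{AB}\left[F\,\epsilon_1\!\cdot\!\epsilon_2+G\,\big(2(\epsilon_1\!\cdot\!\hat p)(\epsilon_2\!\cdot\!\hat p)-\epsilon_1\!\cdot\!\epsilon_2\big)\right],\qquad
\frac{d\hat\sigma}{dt}=\frac{\alpha_s^2\,(|F|^2+|G|^2)}{18432\,\pi^3v^4},\label{norm}
\end{align}
where $\hat p$ is the direction of the Higgs transverse momentum and $v=246$~GeV. The form factors $F$ and $G$ belong to equal and opposite gluon helicities. Boldface denotes such a pair, ${\bf F}=(F,G)$, and ${\bf e}=(1,0)$. In this normalization a heavy top quark gives $F=3m_h^2/(s-m_h^2)-1$. The triangle diagrams depend on
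\begin{align}
\bar g_i=\hat g_{ii}+c\,g_{ii},\qquad \bar y_a=\hat y_{aa}+c\,y_{aa},\qquad c=\frac{\lambda_{hhh}}{s-m_h^2},
\end{align}
with $\lambda_{hhh}=3m_h^2/v$ in the SM. Each further neutral scalar in the $s$ channel adds a pole term of the same form, with its own mass and couplings.

Let $\beta=(m_h^2-t)/s$, $\alpha=1-\beta$ and $p_T^2=\alpha\beta s-m_h^2$. For any two masses $m_i,m_j$ put $\rho=m_j^2-m_i^2$ and $\Lambda_{ij}=(m_i^2+m_j^2-m_h^2)^2-4m_i^2m_j^2$. The scalar Passarino--Veltman functions we need are, in the conventions of Ref.~\cite{PV},
\begin{align}
C_i&=-C_0(0,0,s;m_i^2,m_i^2,m_i^2),& D^t_{ij}&=D_0(0,0,m_h^2,m_h^2,s,t;m_i^2,m_i^2,m_i^2,m_j^2),\nonumber\\
C^t_{ij}&=-C_0(0,m_h^2,t;m_i^2,m_i^2,m_j^2),& D^x_{ij}&=D_0(0,m_h^2,0,m_h^2,t,u;m_i^2,m_i^2,m_j^2,m_j^2),\nonumber\\
C^h_{ij}&=-C_0(m_h^2,m_h^2,s;m_i^2,m_j^2,m_i^2),&&
\end{align}
together with $C^u_{ij}$ and $D^u_{ij}$, obtained by $t\to u$. We form the combinations
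\begin{align}
L_i=2-4m_i^2C_i,\quad D_{ij}=D^t_{ij}+D^u_{ij}+D^x_{ij},\quad Q_{ij}=\beta C^t_{ij}+\alpha C^u_{ij},\quad E_{ij}=Q_{ij}+Q_{ji}-p_T^2D^x_{ij},
\end{align}
and two box functions ${\bf B}_{ij}$ and ${\bf R}_{ij}$ with components
\begin{align}
B^F_{ij}={}&2\,(E_{ij}-m_i^2D_{ij}-m_j^2D_{ji}),\label{BF}\\
B^G_{ij}={}&2m_i^2D_{ij}+\frac1{p_T^2}\Big[\rho^2D^x_{ij}+(t-\rho)^2D^t_{ij}+(u-\rho)^2D^u_{ij}+(t+u-2\rho)C_i\nonumber\\
&\qquad-2\beta tC^t_{ij}-2\alpha uC^u_{ij}-(s-4m_h^2-2p_T^2)C^h_{ij}\Big]+(i\leftrightarrow j),\label{BG}\\
R^F_{ij}={}&4C_i-2m_j^2(D_{ij}+D_{ji}),\label{RF}\\
R^G_{ij}={}&B^G_{ij}+4C_i-2E_{ij}-2\rho D_{ij}-2s\,(\beta^2D^t_{ij}+\alpha^2D^u_{ij}).\label{RG}
\end{align}
The exchange $i\leftrightarrow j$ acts on the whole preceding expression and reverses the sign of $\rho$.

Our main result, derived in Appendices~\ref{A} and \ref{B}, is that the fields of Eq.~(\ref{lag}) add to the quark loops the ultraviolet finite amplitude
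\begin{align}
{\bf F}_{\rm new}={}&-\frac{3v^2T}{4s}\,({\bf X}_S+{\bf X}_V+{\bf X}_{VS}),\label{main}\\
{\bf X}_S={}&\sum_a\bar y_aL_a\,{\bf e}-\sum_{a,b}|y_{ab}|^2\,{\bf B}_{ab},\\
{\bf X}_V={}&\sum_i\bar g_i\Big[\Big(3+\frac s{2m_i^2}\Big)L_i+8sC_i\Big]{\bf e}
-\sum_{i,j}|g_{ij}|^2\bigg\{\Big(3+\frac{\Lambda_{ij}}{4m_i^2m_j^2}\Big){\bf B}_{ij}+\frac s{m_j^2}{\bf R}_{ij}\nonumber\\
&\qquad+\Big[8sD_{ij}+\frac{s+2m_h^2+2m_i^2-2m_j^2}{4m_i^2m_j^2}L_i\Big]{\bf e}\bigg\},\label{XV}\\
{\bf X}_{VS}={}&-\sum_{a,i}|k_{ai}|^2\bigg\{\frac{2\Lambda_{ia}}{m_i^2}{\bf B}_{ia}+4s\,{\bf R}_{ia}
+\Big[\frac{s+2m_h^2+2m_i^2-2m_a^2}{m_i^2}L_i-2L_a\Big]{\bf e}\bigg\}.\label{XVS}
\end{align}
The sums run over ordered pairs. The term ${\bf X}_S$ is the known scalar contribution~\cite{squarks}, and the coefficient of $\bar g_i$ is the known single Higgs form factor~\cite{Kumar} at virtuality $s$.

The low energy theorem~\cite{LET} provides a check for unequal masses. For large masses $L_i\to-s/6m_i^2$, $C_i\to1/2m_i^2$, $B^F_{ij}\to-s/6m_i^2m_j^2$ and $D_{ij}+D_{ji}\to1/m_i^2m_j^2$, while ${\bf R}_{ij}$ and $B^G_{ij}$ drop out. The terms with $\Lambda$ combine with those with $L$ to leave
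\begin{align}
F_{\rm new}\to\frac{Tv^2}8\left(\partial_h^2+c\,\partial_h\right)\Big[\ln\det M_S^2+h^2\sum_{a,i}\frac{|k_{ai}|^2}{m_i^2}-21\ln\det M_V^2\Big]_{h=0}.
\end{align}
This is what the theorem requires. The factor $-21$ is the ratio of the vector and scalar beta function coefficients. The middle term is the shift of the physical scalar masses that follows from eliminating $V$ in the last term of Eq.~(\ref{lag}).

At large $s$ and fixed angle the functions $C$, $sD$, ${\bf B}$ and ${\bf R}$ fall as $1/s$ up to logarithms, and $L_i\to2$. Therefore $G_{\rm new}\to0$ and
\begin{align}
F_{\rm new}\to-\frac{3Tv^2}2\sum_i\frac1{m_i^2}\bigg(\frac{\hat g_{ii}}2-\sum_j\frac{|g_{ij}|^2}{4m_j^2}-\sum_a|k_{ai}|^2\bigg).\label{high}
\end{align}
The vanishing of each bracket is the tree unitarity condition for $hh\to V_iV_i$, which holds in renormalizable theories~\cite{CLT}. A vector whose mass comes only partly from the Higgs doublet violates it unless off-diagonal couplings or further neutral scalars are present. Eq.~(\ref{main}) contains the diagrams for both possibilities.

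We now specialize to the portal model with any number of multiplets and with the SM self coupling. Each squared mass depends on the doublet through a term $\lambda|H|^2$, there is no mixing, and $f=\lambda v^2/2m^2$ is the fraction of $m^2$ due to the Higgs field. For a vector $g=2fm^2/v$ and $\hat g=2fm^2/v^2$. With $P=1+3m_h^2/(s-m_h^2)$ and $\bar m^4=m_h^4-4m^2m_h^2+12m^4$, Eq.~(\ref{XV}) gives
\begin{align}
{\bf F}_V={}&-\frac{3T}{4s}\Big\{fP\big[(6m^2+m_h^2)L+16sm^2C\big]{\bf e}-f^2\big[\bar m^4{\bf B}+4sm^2{\bf R}+32sm^4D\,{\bf e}\big]\nonumber\\
&\qquad\qquad+f(1-f)(s+2m_h^2)L\,{\bf e}\Big\}.\label{portal}
\end{align}
For $f=1$ this is a $W$ type loop. Its $G$ component then contains the combinations $\bar m^4+4m^2s$ and $\bar m^4t-4m^2(t-m_h^2)^2$, which also appear in the expression quoted in Ref.~\cite{Enkhbat} from Ref.~\cite{Jikia}. The prescription of Ref.~\cite{Enkhbat} multiplies the $W$ triangle by $f$ and the $W$ box by $f^2$, and so corresponds to the first line only. The second line is missing there. It cannot be absent, since at first order in $\lambda$ the amplitude must be $P$ times the single Higgs form factor at virtuality $s$, which contains $6m^2+s$ in place of $6m^2+m_h^2$. The new term is a small correction for $s\ll m^2$. At high energy it tends to $-\frac32Tf(1-f)$ while the first line vanishes, so the partonic cross section grows with $s$.

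To discuss the rate we assign the weight $r=T/4$ to a scalar and $r=-21T/4$ to a vector. Summing over all multiplets we define
\begin{align}
\delta_1=\sum rfA(m_h^2),\qquad\delta_2=-2\sum rf^2,\qquad
\Sigma_1=\sum_S|rf|+\frac{11}{28}\sum_V|rf|,\qquad\Sigma_2=\sum|r|f^2 .
\end{align}
Here $A$ is the single Higgs form factor normalized to $A(0)=1$, given in Eq.~(\ref{AS}). The $gg\to h$ amplitude is $1+\delta_1/A_t$ times that of the top quark, whose form factor is $A_t\simeq1.03$. Let $m_{\min}$ be the lightest new mass, $\tau=s/4m_{\min}^2$ and $\omega=(1-\tau)^{-2}$. We show in Appendix~\ref{C} that for all couplings, all angles and $4m_h^2\le s<4m_{\min}^2$,
\begin{align}
\big|\,{\bf F}_{\rm new}-(P\delta_1+\delta_2)\,{\bf e}\,\big|\le\varepsilon(s)\equiv\tfrac45\,\tau\omega\,\Sigma_1+4(\omega-1)\,\Sigma_2 ,\label{bound}
\end{align}
where $|{\bf F}|^2=|F|^2+|G|^2$.

The amplitude $(P\delta_1+\delta_2){\bf e}$ is that of the contact couplings $c_{ggh}=2\delta_1/3$ and $c_{gghh}=(\delta_1+\delta_2)/3$ of Ref.~\cite{Buchalla}. We use the leading order coefficients in Table~1 of that paper, which are for 14~TeV and keep the full top mass dependence: $A_4=0.314$, $A_5=12.27$, $A_{11}+A_{13}=-0.599$, $A_{12}+A_{14}=-3.032$ and $A_{15}=2.894$. Inserted in its Eq.~(2.7), they give the ratio to the SM rate
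\begin{align}
\mu_0=1-1.41\,\delta_1-1.01\,\delta_2+2.15\,\delta_1^2+3.37\,\delta_1\delta_2+1.36\,\delta_2^2 .\label{mu}
\end{align}
The hadronic cross section is the integral of $|{\bf F}|^2$ with a positive weight, and the constant amplitude ${\bf e}$ alone gives $(A_5/9)\,\sigma_{\rm SM}<1.17^2\sigma_{\rm SM}$. Since $\varepsilon$ increases with $s$, the triangle inequality yields, for any cut $m_c<2m_{\min}$,
\begin{align}
\frac{\sigma(m_{hh}<m_c)}{\sigma_{\rm SM}}\le\Big[\sqrt{\mu_0}+1.17\,\varepsilon(m_c^2)\Big]^2,\label{rate}
\end{align}
where $\sigma_{\rm SM}$ is the total SM cross section.

Finally we take the model of Ref.~\cite{Enkhbat}, with one octet scalar and one octet vector, both real ($r_S=3/4$) or both complex ($r_S=3/2$). We require the modulus of the $gg\to h$ amplitude to lie within $10\%$ of the SM value. This leaves two regions, as found in that work.

In the first region $|\delta_1|\le0.11$. Let both masses exceed 1~TeV and choose $m_c=1$~TeV, so that $\varepsilon\le\frac{16}{45}\Sigma_1+\frac{28}9\Sigma_2$. We have $|f_S|\le0.0303|\lambda_s|$, $A_V\ge1$ and $A_S\le1.004$. The single Higgs constraint then limits the vector by $|r_Vf_V|\le0.11+1.004\,|r_Sf_S|$, and no other condition on its coupling is needed. Using $|\delta_2|\le2\Sigma_2$ we obtain the upper limits in Table~\ref{tab}. An order of magnitude enhancement below the cut is impossible, even for a scalar coupling four times larger than the largest benchmark value of the mass scans in Ref.~\cite{Enkhbat}.

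\begin{table}[ht]
\centering
\begin{tabular}{c|cccc|c}
$|\lambda_s|$ & $\Sigma_1$ & $\Sigma_2$ & $\varepsilon$ & $\mu_0$ & $\sigma(m_{hh}<1~{\rm TeV})/\sigma_{\rm SM}$\\ \hline
$\le1.5$ & 0.14 & 0.0042 & 0.063 & 1.20 & 1.4\\
$\le6$ & 0.43 & 0.055 & 0.325 & 1.36 & 2.4
\end{tabular}
\caption{Upper limits from Eq.~(\ref{rate}) for $m_S,m_V\ge1$~TeV, $|\delta_1|\le0.11$ and any vector portal coupling. They hold for both real and complex octets.}\label{tab}
\end{table}

In the second region the sign of the $hgg$ amplitude is reversed and $-2.2\le\delta_1\le-1.9$. Here we take the limit of large masses at fixed $f$, in which $\varepsilon\to0$ and the ratio to the SM is $\mu_0$. Since $\delta_1=r_S(f_S-21f_V)$ in this limit, we have the identity
\begin{align}
\delta_2=\frac{\delta_1^2}{10\,r_S}-\frac{21\,r_S}{10}\,(f_S-f_V)^2 .
\end{align}
Thus $\delta_2\le\delta_1^2/7.5$ for couplings of any size and sign. In this range $\mu_0$ decreases with $\delta_2$, and its minimum, reached at $\delta_1=-1.9$ and $\delta_2=0.48$, is about $8.2$. The whole region therefore predicts more than eight times the SM rate. This is over three times the limit of Ref.~\cite{limit}, although that limit is for 13~TeV and assumes SM kinematics.

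The restriction to one vector matters in these examples. Two heavy complex octet vectors with fractions $f$ and $-f$ give $\delta_1=0$ and $\delta_2=126f^2$. They leave single Higgs production unchanged and reach $\mu_0>10$ for $f\ge0.16$.

\section{Conclusion}
We have obtained the one-loop amplitude for Higgs pair production from any sector of colored vectors and scalars described by Eq.~(\ref{lag}), which includes all renormalizable gauge theories. The result, Eqs.~(\ref{main})--(\ref{XVS}), involves only scalar three and four point functions. For the vector portal it supplies a term that is lost when the $W$ loop is rescaled. With one octet scalar and one octet vector above 1~TeV, a SM like single Higgs amplitude allows only a modest enhancement below $m_{hh}=1$~TeV, while a reversed sign forces a large one in the heavy mass limit. These statements are at leading order. They do not include loop corrections to the Higgs self coupling, which can be sizable for large portal couplings. The bound~(\ref{bound}) does not extend above the pair threshold of the new particles, where Eq.~(\ref{main}) has to be evaluated directly.

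\appendix

\section{The fluctuation operator}\label{A}
We use the background field method in Feynman gauge, which separates a vector loop into scalar loops and magnetic terms~\cite{BernMorgan}. An auxiliary field is introduced to restore gauge invariance, as has been done for the divergences of vectors with position dependent masses~\cite{Salcedo}. We write the formulas for real fields. For complex ones transposes become Hermitian conjugates.

The amplitude is $-\Gamma$, where $\Gamma$ is the part of the one-loop Euclidean action that is linear in each of the four external waves. It is evaluated on the classical solution $h=e_3+e_4+c\,e_3e_4$, with $e_k=e^{ip_k\cdot x}$. The operator $\partial^2$ gives $m_h^2$ on the first two terms and $s$ on the last. The second order part of the gluon solution is a color octet and drops out of the color trace.

Introduce one scalar $\chi_i$ for each vector and put $\eta=(\chi,S)$. Define the matrices
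\begin{align}
N=\begin{pmatrix}N_\chi\\ kh\end{pmatrix},\qquad N_\chi^TN_\chi'=\tfrac12(M_V^2)'-h\,k^Tk,\qquad N_\chi(0)={\rm diag}(m_i),\label{N}
\end{align}
where a prime is $d/dh$. The differential equation fixes $N_\chi$ as a power series. It implies that $N^TN=M_V^2$ and that $N^T\partial_\mu N$ is symmetric. Next define $W$ by
\begin{align}
W_{SS}=M_S^2,\qquad W_{S\chi}=W_{\chi S}^T=(k\,\partial^2h-M_S^2kh)N_\chi^{-1},\qquad W_{\chi\chi}=(\partial^2N_\chi-W_{\chi S}kh)N_\chi^{-1}.
\end{align}
Then $WN=\partial^2N$. The block $W_{\chi\chi}$ is symmetric because $N^T\partial^2N=\partial^\mu(N^T\partial_\mu N)-\partial^\mu N^T\partial_\mu N$ is. Denoting the first two terms of Eq.~(\ref{lag}) by $-{\cal L}_{YM}$, consider
\begin{align}
-{\cal L}'=-{\cal L}_{YM}+\tfrac12(\nabla_\mu\eta+NV_\mu)^2-\eta^T\partial_\mu N\,V^\mu+\tfrac12\eta^TW\eta .
\end{align}
Under $V_\mu\to V_\mu-\nabla_\mu\theta$ and $\eta\to\eta+N\theta$ the first term is invariant, since $\nabla^\mu G_{\mu\nu}=0$. Up to a total derivative the others change by
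\begin{align}
\eta^T(WN-\partial^2N)\theta+V^{\mu T}(N^T\partial_\mu N-\partial_\mu N^TN)\theta=0 .
\end{align}
In the gauge $\chi=0$, whose Faddeev--Popov determinant is trivial in dimensional regularization, ${\cal L}'$ equals ${\cal L}$. We add instead the gauge fixing term $\frac12(\nabla\cdot V+N^T\eta)^2$. This gives $\Gamma=\frac12{\rm Tr}\ln{\cal O}-{\rm Tr}\ln(-\nabla^2+M_V^2)$, where on $(V,\eta)$
\begin{align}
{\cal O}=-\nabla^2+\begin{pmatrix}M_V^2\,\delta_{\mu\nu}+2iG_{\mu\nu}&-2\partial_\mu N^T\\-2\partial_\nu N&Z\end{pmatrix},\qquad Z=W+NN^T .
\end{align}

At $h=0$ the field $\chi_i$ has mass $m_i$. Let the superscripts $(1)$ and $(2)$ denote the coefficients of $e_3$ and of $e_3e_4$. Eq.~(\ref{N}) and its derivative give
\begin{align}
N^{(1)}_{ji}=\frac{g_{ji}}{2m_j},\qquad N^{(1)}_{ai}=k_{ai},\qquad m_iN^{(2)}_{ii}=\frac{\bar g_i}2-\sum_j\frac{|g_{ij}|^2}{4m_j^2}-\sum_a|k_{ai}|^2 .
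\end{align}
Inserting these in $Z$ we find
\begin{align}
Z^{(1)}_{ij}&=g_{ij}\frac{m_h^2+m_i^2+m_j^2}{2m_im_j},\qquad Z^{(1)}_{ai}=k_{ai}\frac{m_h^2+m_i^2-m_a^2}{m_i},\qquad Z^{(1)}_{ab}=y_{ab},\qquad Z^{(2)}_{aa}=\bar y_a+2\sum_i|k_{ai}|^2,\nonumber\\
Z^{(2)}_{ii}&=\bar g_i\Big(1+\frac s{2m_i^2}\Big)-\sum_j|g_{ij}|^2\frac{s+2m_h^2+2m_i^2-2m_j^2}{4m_i^2m_j^2}-\sum_a|k_{ai}|^2\frac{s+2m_h^2+2m_i^2-2m_a^2}{m_i^2}.\label{Z}
\end{align}

If $\Pi$ is the propagator in the gluon field and $U$ is the $h$ dependent part of the operator, the required term of ${\rm Tr}\ln$ is ${\rm Tr}\,\Pi U^{(2)}-{\rm Tr}\,\Pi U_3\Pi U_4$. Here $U_3$ and $U_4$ are the parts proportional to $e_3$ and $e_4$. We remove from each trace the factor $g_s^2T\delta^{AB}/16\pi^2$ and decompose the rest as in Eq.~(\ref{norm}). Appendix~\ref{B} gives the following values for unit couplings.
\begin{itemize}
\item The triangle is $L_i{\bf e}$ for a scalar and $(4L_i+8sC_i){\bf e}$ for a vector.
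\item The box is ${\bf B}_{ij}$ for two scalars and $4{\bf B}_{ij}+4s(D_{ij}+D_{ji}){\bf e}$ for two vectors.
\item The box with a vector $i$, a scalar $j$ and two vertices $-2\partial N$ is $2s{\bf R}_{ij}-4m_h^2{\bf B}_{ij}$. It occurs twice, since the vector can lie on either line between the Higgs vertices.
\end{itemize}
The ghosts count as minus two scalars. With $I,J$ running over all components of $\eta$, we get $\Gamma=(\alpha_sT/8\pi)\delta^{AB}{\bf X}$, where
\begin{align}
{\bf X}={}&\sum_i\bar g_i(2L_i+8sC_i){\bf e}+\sum_IZ^{(2)}_{II}L_I{\bf e}-\sum_{i,j}|g_{ij}|^2\big[2{\bf B}_{ij}+8sD_{ij}{\bf e}\big]\nonumber\\
&-\sum_{I,J}|Z^{(1)}_{IJ}|^2{\bf B}_{IJ}-2\sum_{i,J}|N^{(1)}_{Ji}|^2\big[2s{\bf R}_{iJ}-4m_h^2{\bf B}_{iJ}\big].
\end{align}
Now substitute Eq.~(\ref{Z}), and use ${\bf B}_{ij}={\bf B}_{ji}$ together with
\begin{align}
(m_h^2+m_i^2+m_j^2)^2-4m_h^2(m_i^2+m_j^2)=\Lambda_{ij}+4m_i^2m_j^2,\qquad(m_h^2+m_i^2-m_a^2)^2-4m_h^2m_i^2=\Lambda_{ia}.
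\end{align}
The result is ${\bf X}={\bf X}_S+{\bf X}_V+{\bf X}_{VS}$, and comparison with Eq.~(\ref{norm}) gives Eq.~(\ref{main}).

\section{The loop integrals}\label{B}
All momenta are incoming, with $p_1\cdot p_2=-s/2$ and
\begin{align}
p_3=p_\perp-\alpha p_1-\beta p_2,\qquad p_4=-p_\perp-\beta p_1-\alpha p_2,\qquad t=-p_T^2-\beta^2s .
\end{align}
The polarizations are orthogonal to $p_1$ and $p_2$. A gluon attached to a line of momentum $\ell$ gives $2\epsilon\cdot\ell$ for a scalar and $2(\epsilon\cdot\ell+{\cal F})$ for a vector, where ${\cal F}_{\mu\nu}=p_\mu\epsilon_\nu-p_\nu\epsilon_\mu$. The two gluon vertex gives $-2\epsilon_1\cdot\epsilon_2$. The integration measure is $d^d\ell/\pi^{d/2}$.

For the scalar triangle the ultraviolet poles cancel and Feynman parameters give $\epsilon_1\cdot\epsilon_2$ times
\begin{align}
-4\int dx_1dx_2\ln(m^2-sx_1x_2)+2\int_0^1dx\ln\big(m^2-sx(1-x)\big)=-4s\int\frac{dx_1dx_2\;x_1x_2}{m^2-sx_1x_2}=L,\label{tri}
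\end{align}
where $x_{1,2}\ge0$, $x_1+x_2\le1$ and we have integrated by parts. The pure vector loops follow from the scalar ones by ${\rm tr}\,{\cal F}=0$ and ${\rm tr}\,{\cal F}_1{\cal F}_2=s\,\epsilon_1\cdot\epsilon_2$.

For the boxes, the two Higgs vertices divide the loop into a line of mass $m_i$ and a line of mass $m_j$. There are six orderings: $D^t_{ij}$, $D^u_{ij}$, $D^t_{ji}$, $D^u_{ji}$ and twice $D^x_{ij}$. Put $q=p_1+p_3$ and
\begin{align}
d_0=\ell^2+m_i^2,\qquad d_1=(\ell+p_1)^2+m_i^2,\qquad d_3=(\ell+q)^2+m_j^2 .
\end{align}
The remaining denominator is $d_2=(\ell-p_2)^2+m_i^2$ for $D^t$ and $d_2=(\ell+q+p_2)^2+m_j^2$ for $D^x$. Then $2\ell\cdot p_1=d_1-d_0$ and
\begin{align}
D^t:&\quad2\ell\cdot p_2=d_0-d_2,&2\ell\cdot p_\perp&=d_3-\beta(d_1+d_2)+(\beta-\alpha)d_0+t-\rho,\label{idt}\\
D^x:&\quad2\ell\cdot p_2=d_2-d_3+\beta s,&2\ell\cdot p_\perp&=\alpha(d_3-d_0)+\beta(d_2-d_1)-p_T^2-\rho .\label{idx}
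\end{align}
The box $D^u$ follows by $t\leftrightarrow u$ and $\alpha\leftrightarrow\beta$. Let $z$ be the sum of the Feynman parameters on the line that carries the second index. A factor in square brackets after an integral means that it is inserted in the parameter integrand. A single $\ell_\perp$ in the numerator becomes $-zp_\perp$, so Eqs.~(\ref{idt}) and (\ref{idx}) give
\begin{align}
2p_T^2D^t_{ij}[z]&=-C_i+2\beta C^t_{ij}-(\beta-\alpha)C^h_{ij}-(t-\rho)D^t_{ij},\nonumber\\
2p_T^2D^x_{ij}[z]&=(p_T^2+\rho)D^x_{ij}-Q_{ij}+Q_{ji}.\label{mom}
\end{align}

Consider first two scalar lines. Let ${\cal I}_x$ be the sum of the six boxes with numerator $\ell_x\ell'_x$, where $\ell$ and $\ell'$ are the momenta at the two gluon vertices and the $x$ axis is along $p_\perp$. Define ${\cal I}_y$ in the same way for the other transverse axis. Taking both polarizations along one axis and including the two gluon vertex,
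\begin{align}
B^F+B^G=4{\cal I}_x-2(C^h_{ij}+C^h_{ji}),\qquad B^F-B^G=4{\cal I}_y-2(C^h_{ij}+C^h_{ji}).\label{xy}
\end{align}
In ${\cal I}_x+{\cal I}_y$ we use $\ell_\perp^2=d_0-m_i^2+(2\ell\cdot p_1)(2\ell\cdot p_2)/s$. The components of $\ell$ beyond four dimensions do not contribute, since these boxes are ultraviolet finite. Let ${\cal B}_h,{\cal B}_t,{\cal B}_u$ be the two point functions with masses $m_i,m_j$ at $m_h^2,t,u$. In $D^t$ the numerator $(d_1-d_0)\,2\ell\cdot p_2$ gives ${\cal B}_h-{\cal B}_t-sC^h_{ij}[(1-z)/2+\beta z]$. Adding $D^u$, the two boxes with both gluons on line $i$ contribute
\begin{align}
C^h_{ij}-m_i^2(D^t_{ij}+D^u_{ij})+(2{\cal B}_h-{\cal B}_t-{\cal B}_u)/s .
\end{align}
In $D^x$ we have $\ell'_\perp=\ell_\perp+p_\perp$ and
\begin{align}
\ell_\perp\cdot\ell_\perp'=\tfrac12\big[\alpha(d_0+d_3)+\beta(d_1+d_2)-p_T^2-m_i^2-m_j^2\big]+(d_1-d_0)(d_2-d_3)/s .
\end{align}
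The two crossed boxes thus contribute $E_{ij}-(m_i^2+m_j^2)D^x_{ij}-2(2{\cal B}_h-{\cal B}_t-{\cal B}_u)/s$. In the sum of all six the two point functions cancel, and Eq.~(\ref{xy}) gives Eq.~(\ref{BF}).

In ${\cal I}_x$ we replace the factor $2\ell'\cdot p_\perp$ by means of Eq.~(\ref{idt}) or (\ref{idx}), and the factor $2\ell\cdot p_\perp$ by $-2p_T^2z$. The boxes with both gluons on line $i$ give $Q_{ij}[z]-\frac12(t-\rho)D^t_{ij}[z]-\frac12(u-\rho)D^u_{ij}[z]$. The two crossed boxes give $Q_{ji}-Q_{ij}[z]-Q_{ji}[z]-(p_T^2-\rho)D^x_{ij}[z]$. Hence
\begin{align}
{\cal I}_x=Q_{ji}-(p_T^2-\rho)D^x_{ij}[z]-\tfrac12\big\{(t-\rho)D^t_{ij}[z]+(u-\rho)D^u_{ij}[z]+(i\leftrightarrow j)\big\}.
\end{align}
Inserting Eq.~(\ref{mom}) and $(\beta-\alpha)(u-t)=s-4m_h^2-4p_T^2$ in Eq.~(\ref{xy}) gives Eq.~(\ref{BG}).

Now let line $i$ be a vector and line $j$ a scalar. The Higgs vertices $-2ip_3$ and $-2ip_4$ contract the Lorentz matrix of the vector line. The terms without ${\cal F}$ give $-4p_3\cdot p_4\,{\bf B}=2(s-2m_h^2){\bf B}$. For the others we need
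\begin{align}
p_3\cdot{\cal F}_k\cdot p_4=-\frac s2\,\epsilon_k\cdot p_\perp,\qquad
p_3\cdot{\cal F}_1{\cal F}_2\cdot p_4=-\frac{\beta^2s^2}4\,\epsilon_1\cdot\epsilon_2-\frac s2(\epsilon_1\cdot p_\perp)(\epsilon_2\cdot p_\perp).
\end{align}
The second product belongs to $D^t$, and the opposite order, with $\beta\to\alpha$, to $D^u$. When there is a single ${\cal F}$, the factor $\epsilon\cdot\ell$ of the other gluon becomes $-z\,\epsilon\cdot p_\perp$ on the vector line and $(1-z)\,\epsilon\cdot p_\perp$ on the scalar line. These terms add up to
\begin{align}
8s(\epsilon_1\cdot p_\perp)(\epsilon_2\cdot p_\perp)K+4s^2(\beta^2D^t_{ij}+\alpha^2D^u_{ij})\,\epsilon_1\cdot\epsilon_2,\qquad
K=(D^t_{ij}+D^u_{ij})[1-2z]+2D^x_{ij}[1-z].\label{K}
\end{align}
The product $(\epsilon_1\cdot p_\perp)(\epsilon_2\cdot p_\perp)$ has components $\frac12p_T^2(1,1)$. The mixed box is therefore $2s{\bf R}-4m_h^2{\bf B}$ with
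\begin{align}
R^G=B^G+2p_T^2K,\qquad R^F=B^F+2p_T^2K+2s(\beta^2D^t_{ij}+\alpha^2D^u_{ij}).
\end{align}
Eq.~(\ref{mom}) gives $p_T^2K=2C_i-E_{ij}-\rho D_{ij}-s(\beta^2D^t_{ij}+\alpha^2D^u_{ij})$, and Eqs.~(\ref{RF}) and (\ref{RG}) follow.

\section{The bound on the portal amplitude}\label{C}
By Eq.~(\ref{main}) each multiplet contributes $r\,[fPA(s)\,{\bf e}-2f^2{\bf b}]$, where
\begin{align}
A_S&=-\frac{6m^2L}s,\qquad A_V=\frac17\Big[16m^2C-\Big(1+\frac s{6m^2}\Big)A_S\Big],\qquad{\bf b}_S=-\frac{6m^4}s{\bf B},\label{AS}\\
b_V^F&=\frac47\,(2m^2C+2m^4D)-\frac1{21}\Big(3+\frac\Lambda{4m^4}\Big)b_S^F-\frac{s+2m_h^2}{84m^2}A_S,\nonumber\\
b_V^G&=-\frac1{21}\Big(3+\frac\Lambda{4m^4}+\frac s{m^2}\Big)b_S^G+\frac47m^2p_T^2K .\label{bV}
\end{align}
Since $\varepsilon$ increases with $\tau$, it is enough to bound one multiplet with $\tau=s/4m^2<1$. Put $\xi=\omega-1$, and note that $\tau\omega\le\xi$ and $\tau/(1-\tau)\le\xi/2$.

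Let $J_n=\int dx_1dx_2(x_1x_2)^n=(n!)^2/(2n+2)!$. Eq.~(\ref{tri}) gives
\begin{align}
A_S=1+24\sum_{n\ge1}J_{n+1}\Big(\frac s{m^2}\Big)^n,\qquad A_V=1+\frac{12}7\sum_{n\ge1}(J_n-2J_{n+1})\Big(\frac s{m^2}\Big)^n .
\end{align}
For $n\ge1$ we have $2/15\le J_{n+1}/J_n\le1/4$. The coefficients of $A_V-1$ are therefore positive and at most $11/28$ times those of $A_S-1$. From Eq.~(\ref{tri}) and $x_1x_2\le1/4$ we get $A_S\le1/(1-\tau)$ and $A_S(s)-A_S(m_h^2)\le24J_2\,\omega\,(s-m_h^2)/m^2$. As $P(s-m_h^2)\le3s/2$,
\begin{align}
0\le P\,[A_S(s)-A_S(m_h^2)]\le\tfrac45\tau\omega .
\end{align}
This accounts for the first term of $\varepsilon$. For the second it remains to show that $|{\bf b}-{\bf e}|\le2\xi$.

Each box is a parameter integral of $\Omega^{-2}$, where
\begin{align}
m^2-\Omega=\begin{cases}sx_1x_2+m_h^2x_3(x_1+x_2)+tx_0x_3&\text{for }D^t,\\ m_h^2(x_0x_2+x_1x_3)+tx_0x_3+ux_1x_2&\text{for }D^x.\end{cases}
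\end{align}
In the physical region $-s\le t,u\le0$ and $m_h^2\le s/4$. Hence $|m^2-\Omega|\le s/4$ and $|m^4/\Omega^2-1|\le\xi$.

We combine the six orderings as in the worldline formalism~\cite{Strassler}. Place the four vertices at points $\varphi_k$ of a circle of unit length, so that the arcs are the Feynman parameters, and let $\langle\cdot\rangle$ be the uniform average over the positions. Then $\Omega=m^2-\sum_{k<l}p_k\cdot p_l\,\gamma_{kl}$, with $\gamma_{kl}=\gamma(\varphi_k-\varphi_l)$ and $\gamma(x)=|x|(1-|x|)$. Let $w_k$ equal $-z$ or $1-z$ according to the line on which gluon $k$ lies. Integrating over the loop momentum in Eq.~(\ref{xy}) gives
\begin{align}
B^G=2p_T^2\Big\langle\frac{w_1w_2}{\Omega^2}\Big\rangle,\qquad
B^F-B^G=2\Big\langle\frac{1-\delta(\varphi_1-\varphi_2)}\Omega\Big\rangle=\frac s2\Big\langle\frac{\nu_1\nu_2}{\Omega^2}\Big\rangle,
\end{align}
where $\nu_1=\gamma'_{12}-\beta\gamma'_{13}-\alpha\gamma'_{14}$ and $\nu_2=\gamma'_{21}-\alpha\gamma'_{23}-\beta\gamma'_{24}$. The last step is an integration by parts, using $\partial_k\Omega=s\nu_k/2$ and $\partial_1\partial_2\Omega=s[1-\delta(\varphi_1-\varphi_2)]$. Each $\gamma'_{kl}$ has mean zero and mean square $1/3$, and different pairs are uncorrelated. Thus
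\begin{align}
\langle\nu_1\nu_2\rangle=-\tfrac13,\qquad\langle\nu_k^2\rangle=\tfrac23(1-\alpha\beta),\qquad\langle w_1w_2\rangle=0,\qquad\langle|w_1w_2|\rangle=\int_0^1dz\,4z^2(1-z)^2=\tfrac2{15}.
\end{align}
Subtract the value at $\Omega=m^2$ and apply the Cauchy--Schwarz inequality to $\langle|\nu_1\nu_2|\rangle$. With $p_T^2\le\alpha\beta s$ this gives
\begin{align}
|b_S^F-1|\le\big(2-\tfrac25\alpha\beta\big)\xi,\qquad|b_S^G|\le\tfrac85\alpha\beta\,\xi .
\end{align}
Since $0\le\alpha\beta\le1/4$, we conclude that $|{\bf b}_S-{\bf e}|\le2\xi$.

For the vector we also have $|2m^2C-1|\le\xi/2$, $|2m^4D-1|\le\xi$, $-\tau\le\Lambda/4m^4\le0$ and $|b_S^F|\le2\omega$. For equal masses $2D^x[1-z]=D^x$, so Eq.~(\ref{K}) gives $|K|\le D\le\omega/2m^4$. Inserting these and $p_T^2/m^2\le\tau$ in Eq.~(\ref{bV}),
\begin{align}
|b_V^F-1|\le\Big(\frac67+\frac27+\frac2{21}+\frac1{14}\Big)\xi=\frac{55}{42}\,\xi,\qquad|b_V^G|\le\Big(\frac2{15}+\frac27\Big)\xi=\frac{44}{105}\,\xi .
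\end{align}
Hence $|{\bf b}_V-{\bf e}|\le2\xi$ as well, which completes the proof of Eq.~(\ref{bound}).

\end{document}
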